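\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform limit laws for Bessel processes]{Uniform strong limit laws for multivariate Bessel processes in the freezing regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andraus and Voit proved that Bessel processes with multiplicity $k\to\infty$, started at $\sqrt k\cdot x$ with $x$ in the interior of the Weyl chamber, stay at a bounded distance from a rescaled solution of an ODE. We show, for every root system, that one explicit pathwise bound holds simultaneously for all multiplicities and all starting points in the closed chamber. For the types $A_{N-1}$, $B_N$, $D_N$, the largest deviation of a particle up to time $t$, maximized over all multiplicities and starting points, has the exact order $\sqrt{t\ln N}$. For fixed $x$ in type $A_{N-1}$, the Euclidean supremum of Andraus and Voit is bounded by $\sqrt t\,(\sqrt N+O(\sqrt{\ln N}))$ up to a Gaussian tail, and the leading term is optimal. We also obtain a law of the iterated logarithm and an almost sure functional central limit theorem, both uniform in the starting point.
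\end{abstract}

\maketitle

\section{Introduction}

Multivariate Bessel processes are diffusions on Weyl chambers which model $N$ Brownian particles with logarithmic repulsion. When the coupling constants become large, the particles follow a deterministic dynamical system. In this paper we determine how far they can move away from it.

We first fix the notation. Let $N\ge2$, and let $R\subset\mathbb R^N$ be a reduced root system consisting of unit vectors, with positive subsystem $R_+$ and reflection group $G$. We write $x^\alpha:=\langle\alpha,x\rangle$. The closed Weyl chamber is $C_N:=\{x: x^\alpha\ge0\text{ for }\alpha\in R_+\}$. A multiplicity is a $G$-invariant function $k\ge0$ on $R$, and $k>0$ means that all its values are positive. For $x$ in the interior of $C_N$ put
\[
H_k(x):=\sum_{\alpha\in R_+}\frac{k_\alpha}{x^\alpha}\,\alpha,\qquad \gamma:=\sum_{\alpha\in R_+}k_\alpha .
\]
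In the case $A_{N-1}$ the chamber is $C_N^A=\{x_1\ge\ldots\ge x_N\}$, and $H_k^i(x)=k\sum_{j\ne i}(x_i-x_j)^{-1}$. In the case $B_N$ it is $C_N^B=\{x_1\ge\ldots\ge x_N\ge0\}$, we have $k=(k_1,k_2)$, and
\begin{equation}\label{drift-B}
H_k^i(x)=k_2\sum_{j\ne i}\Bigl(\frac1{x_i-x_j}+\frac1{x_i+x_j}\Bigr)+\frac{k_1}{x_i}.
\end{equation}
In the case $D_N$ it is $C_N^D=\{x_1\ge\ldots\ge x_{N-1}\ge|x_N|\}$, and the drift is \eqref{drift-B} with $(k_1,k_2)=(0,k)$. The Euclidean and maximum norms are denoted by $\|\cdot\|$ and $\|\cdot\|_\infty$.

Let $X_{t,k}(x)$ be the Bessel process with multiplicity $k$ and start in $x$. All these processes are driven by one $N$-dimensional Brownian motion $B$. Let $\phi_k(t,x)$ be the solution of $\dot\phi=H_k(\phi)$ with start in $x$. The main theorem of Andraus and Voit \cite[Theorem 2.4]{AV} states that in the case $A_{N-1}$, for $x$ in the interior of $C_N^A$, $y\in\mathbb R^N$ and a suitable $k_0\ge1/2$,
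\begin{equation}\label{AV}
\sup_{s\le t,\ k\ge k_0}\|X_{s,k}(\sqrt k\,x+y)-\sqrt k\,\phi_1(s,x)\|<\infty\qquad\text{a.s.}
\end{equation}
They prove analogous results for $B_N$ and $D_N$. Their bound grows exponentially in $t$, at a rate which blows up when $x$ approaches the boundary.

Voit and Woerner added an almost sure functional central limit theorem (CLT) with rate $O(1/\sqrt k)$, again for interior points \cite{VW1}. They also solved the ODE for boundary points \cite{VW2}. Nakano, Trinh and Wang \cite{NTW} proved $X_{t,k}(\sqrt k\,x)/\sqrt k\to\phi_1(t,x)$ locally uniformly in probability for each fixed $x\in C_N^A$, and they treated the Laguerre case. For limits in distribution with starting points independent of $k$, see \cite{AKM1,AKM2,V,GK}. Rigidity estimates for large $N$, such as those in \cite{HL}, concern one multiplicity and one initial configuration at a time, and compare the particles with a macroscopic limit.

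We study the worst case over all parameters,
\[
\Delta_t:=\sup_{k\ge0,\ x\in C_N}\ \sup_{s\le t}\|X_{s,k}(x)-\phi_k(s,x)\|,
\]
and the corresponding quantity $\Delta_t^\infty$ for the maximum norm. Thus $k$ and $x$ may be chosen after the path of $B$ has been seen. Theorem \ref{SLLN} shows that for every root system
\[
\Delta_t\le L\cdot\sup_{s\le t}\|B_s\|,\qquad \limsup_{t\to\infty}\frac{\Delta_t}{\sqrt{2t\ln\ln t}}=1\quad\text{a.s.},
\]
with an explicit constant $L$. This contains \eqref{AV} and extends it to the boundary and to all freezing regimes. For the classical root systems $L$ has order $N^{3/2}$, which is far from the truth for Brownian paths. Our main result, Theorems \ref{main-AB} and \ref{main-D}, is that for $A_{N-1}$, $B_N$ and $D_N$
\begin{equation}\label{main-intro}
c_1\sqrt{t\ln N}\le E(\Delta^\infty_t)\le c_2\sqrt{t\ln N}
\end{equation}
with universal constants $c_1,c_2>0$ and a Gaussian upper tail. This is the order of $\|B_t\|_\infty$. Hence no choice of coupling constants and starting points amplifies the noise by more than a constant factor. For fixed $x$, Theorem \ref{Euclid} identifies the optimal leading term $\sqrt{Nt}$ for the Euclidean supremum in \eqref{AV}. For the Euclidean supremum over all $x$ a factor $\sqrt{\ln N}$ remains open; see Remark \ref{open}.

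Several ideas come from earlier work. The monotonicity of the drift underlies the theory of C\'epa and L\'epingle \cite{C,CL}. The invariant convex body in Lemma \ref{linear} is the device of Dupuis and Ishii \cite{DI} for Skorokhod problems. The linear parabolic equation for the difference of two coupled particle systems is familiar from \cite{BEYY}. To prove \eqref{main-intro} we double the variables and use a concave modulus of continuity, in the spirit of Ishii and Lions \cite{IL}. We combine this with random barriers made of reflected Brownian motions, which do not depend on $k$ or $x$.

We use the following known fact about the processes; see \cite{CGY,De} and \cite[Theorem 1.1]{AV}.

\begin{theorem}\label{SDE}
Let $k>0$ and $x\in C_N$. The equation
\[
X_t=x+B_t+\int_0^tH_k(X_s)\,ds
\]
has a unique continuous strong solution in $C_N$, and this solution is the Bessel process. Almost surely, it lies in the interior for almost all times and $H_k(X)$ is locally integrable.
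\end{theorem}

Section 2 constructs the processes path by path and proves the strong law for arbitrary root systems. Section 3 proves \eqref{main-intro} for $A_{N-1}$ and $B_N$, and Section 4 transfers it to $D_N$. Section 5 extends the CLT of \cite{VW1} to the closed chamber and deduces the optimal Euclidean bound.

\section{Strong limiting law for arbitrary root systems}

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots and $\omega_1,\ldots,\omega_n$ the dual basis of their span. Put
\[
\rho:=\omega_1+\ldots+\omega_n,\qquad L:=1+\|\rho\|.
\]
For $\alpha=\sum_l n_l\alpha_l\in R_+$ we have $\rho^\alpha=\sum_l n_l\ge\|\alpha\|=1$. For the classical root systems $\|\rho\|$ has order $N^{3/2}$. We start with a linear estimate which does not depend on the size of the coefficients.

\begin{lemma}\label{linear}
Let $v:[0,t]\to\mathbb R^N$ satisfy $\|v_s\|\le m$. Let $\eta$ be absolutely continuous with $\eta_0=0$ and
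\[
\dot\eta_s=-\sum_{\alpha\in R_+}c_\alpha(s)\,(\eta_s+v_s)^\alpha\,\alpha\qquad\text{a.e.},
\]
where $c_\alpha(s)\ge0$. Then $\|\eta_s+v_s\|\le Lm$ for $s\le t$.
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the points $m\,g\rho$, $g\in G$. Let $\pi$ be the point of $P$ nearest to $\eta$, and put $\nu:=\eta-\pi$. Then $\pi$ maximizes $\langle\nu,\cdot\rangle$ on $P$, so it is a convex combination of maximizing points $z=m\,g\rho$.

Suppose that $\nu^\alpha>0$. Each such $z$ has $z^\alpha\ge0$, because otherwise its reflection in $\alpha^\perp$ would give a larger value. As $|z^\alpha|\ge m$, we get $\pi^\alpha\ge m\ge|v^\alpha|$. Likewise $\nu^\alpha<0$ implies $\pi^\alpha\le-|v^\alpha|$. Therefore
\[
\frac12\frac{d}{ds}\|\nu\|^2=\langle\nu,\dot\eta\rangle=-\sum_{\alpha\in R_+}c_\alpha\,\nu^\alpha(\nu^\alpha+\pi^\alpha+v^\alpha)\le0 .
\]
Since $0\in P$, the path $\eta$ stays in $P$, and so $\|\eta\|\le m\|\rho\|$.
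\end{proof}

For interior points $x,z$ and multiplicities $k,k'$ we have
\begin{equation}\label{difference}
H_k(x)-H_k(z)=-\sum_{\alpha\in R_+}\frac{k_\alpha}{x^\alpha z^\alpha}(x-z)^\alpha\,\alpha .
\end{equation}
Moreover, since $k_\alpha z^\alpha/x^\alpha+k'_\alpha x^\alpha/z^\alpha\ge2\sqrt{k_\alpha k'_\alpha}$,
\begin{equation}\label{monotone}
\langle x-z,H_k(x)-H_{k'}(z)\rangle\le\sum_{\alpha\in R_+}\bigl(\sqrt{k_\alpha}-\sqrt{k'_\alpha}\bigr)^2=:d(k,k')^2 .
\end{equation}

A \emph{driver} is a continuous path $w$ in $\mathbb R^N$ with $w_0\in C_N$. For $k>0$, a \emph{solution} with driver $w$ is a continuous path $X$ in $C_N$, in the interior for almost all times, such that $H_k(X)$ is locally integrable and $X_t=w_t+\int_0^tH_k(X_s)\,ds$. We call $(k,w)$ \emph{regular} if $k>0$, $w$ is of class $C^1$, and $w_0$ is an interior point. Paths carry the topology of locally uniform convergence.

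\begin{proposition}\label{map}
For regular $(k,w)$ there is a unique solution $\Gamma_k(w)$. It is a $C^1$-path in the interior of $C_N$. The map $\Gamma$ extends continuously to all $k\ge0$ and all drivers, and for $k>0$ every solution with driver $w$ equals $\Gamma_k(w)$. Moreover:
\begin{enumerate}
\item[(a)] $\|\Gamma_k(w)_t-\Gamma_k(w')_t\|\le L\sup_{s\le t}\|w_s-w_s'\|$.
\item[(b)] $\|\Gamma_k(w+h)_t-\Gamma_k(w)_t\|\le\|h_0\|+\int_0^t\|\dot h_s\|\,ds$ for absolutely continuous $h$.
\item[(c)] $\|\Gamma_k(w)_t-\Gamma_{k'}(w)_t\|\le\sqrt{2t}\;d(k,k')$.
\item[(d)] $\Gamma_{\lambda^2k}(\lambda w)=\lambda\Gamma_k(w)$ and $\Gamma_{\lambda k}(w_{\lambda\,\cdot})_t=\Gamma_k(w)_{\lambda t}$ for $\lambda>0$.
\item[(e)] If $w$ stays in the interior on $[0,t]$, then $\|\Gamma_k(w)_t-w_t\|\le\int_0^t\|H_k(w_s)\|\,ds$. In particular, $\Gamma_0$ fixes all constant drivers.
\end{enumerate}
\end{proposition}

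\begin{proof}
For regular data consider the maximal interior solution of $\dot X=\dot w+H_k(X)$. Put $V(x):=-\sum_{\alpha\in R_+}k_\alpha\ln x^\alpha$, so that $H_k=-\nabla V$. Then
\[
\frac{d}{ds}\|X\|^2=2\langle X,\dot w\rangle+2\gamma,\qquad \frac d{ds}V(X)=\langle\nabla V,\dot w\rangle-\|\nabla V\|^2\le\frac{\|\dot w\|^2}4 .
\]
So on bounded time intervals $X$ stays in a compact subset of the interior, and it exists for all times.

Let $X,X'$ be any two solutions with the same $k>0$ and with drivers $w,w'$. By \eqref{difference}, Lemma \ref{linear} applies to $v=w-w'$ and $\eta=X-X'-v$. This gives (a) for $X,X'$, and hence uniqueness. For regular data, (b) and (c) follow from \eqref{monotone} by differentiating the squared distance, and (d) follows by substitution.

Regular data are dense, so (a) and (c) yield the continuous extension, which inherits (a)--(d). Comparing a given solution with regular ones by (a) identifies it with $\Gamma_k(w)$. In (e), for $k>0$, the path $w$ is the solution on $[0,t]$ with driver $w-\int_0^\cdot H_k(w_s)\,ds$. Thus (b) applies, and the remaining cases follow by continuity.
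\end{proof}

From now on we put
\[
X_{t,k}(x):=\Gamma_k(x+B)_t,\qquad \phi_k(t,x):=\Gamma_k(x)_t\qquad(k\ge0,\ x\in C_N).
\]
By Theorem \ref{SDE}, for $k>0$ this is a version of the Bessel process, and it is jointly continuous in $(t,k,x)$. Multiplicities with zero entries are included as limits. For the classical root systems, the solvability of the ODE from the boundary is due to \cite{VW2}. We need the following quantitative form.

\begin{lemma}\label{ODE}
Let $k>0$ and $a_k:=\sqrt{2/\gamma}\;\|\rho\|^{-1}\min_\alpha k_\alpha$. For each $x\in C_N$, the path $\phi=\phi_k(\cdot,x)$ is the solution with constant driver $x$, and
\[
\phi(t)^\alpha\ge a_k\sqrt t\qquad(\alpha\in R_+,\ t\ge0).
\]
\end{lemma}

\begin{proof}
Let $x$ be an interior point. By (c) and (d), $\|\phi(\lambda t)-\phi(t)\|\le\sqrt{2t\gamma}\,|\sqrt\lambda-1|$. Letting $\lambda\to1$ gives $\|H_k(\phi(t))\|\le\sqrt{\gamma/(2t)}$. Hence
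\[
k_\alpha/\phi(t)^\alpha\le\langle\rho,H_k(\phi(t))\rangle\le\|\rho\|\sqrt{\gamma/(2t)} .
\]
Both bounds pass to boundary points, and so does the integral equation, by dominated convergence.
\end{proof}

\begin{theorem}\label{SLLN}
Let $R$ be an arbitrary root system.
\begin{enumerate}
\item[\rm(1)] For every continuous path of $B$, all $t\ge0$, $k\ge0$, and $x,x+y\in C_N$,
\[
\sup_{s\le t}\|X_{s,k}(x+y)-\phi_k(s,x)\|\le\|y\|+L\sup_{s\le t}\|B_s\| .
\]
\item[\rm(2)] Almost surely, $\limsup_{t\to\infty}\Delta_t/\sqrt{2t\ln\ln t}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from (a) and (b). For (2) consider paths $w$ on $[0,1]$ with $w_0=0$, and put
\[
F(w):=\sup_{k,x}\ \sup_{s\le1}\|\Gamma_k(x+w)_s-\Gamma_k(x)_s\| .
\]
By (a), $F$ is continuous. By (d), $F$ is positively homogeneous and $\Delta_t=F(B_{t\,\cdot})$. Property (e) with $k=0$ and $x=\lambda\rho$ for large $\lambda$ gives
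\begin{equation}\label{lower}
F(w)\ge\sup_{s\le1}\|w_s\|,
\end{equation}
while (b) gives $F(h)\le\int_0^1\|\dot h\|\,ds$. So $F$ has maximum $1$ on the set of all $h$ with $h_0=0$ and $\int_0^1\|\dot h\|^2ds\le1$. By Strassen's theorem \cite{St}, the paths $B_{t\,\cdot}/\sqrt{2t\ln\ln t}$ are a.s.\ relatively compact as $t\to\infty$, and this is their set of limit points.
\end{proof}

\begin{remark}
By (d), $\phi_{\beta k}(s,\sqrt\beta\,x)=\sqrt\beta\,\phi_k(s,x)$. So part (1) contains Theorems 2.4, 3.5 and 5.5 of \cite{AV}, now for all $x\in C_N$ and without a lower bound on the multiplicity. In type $B_N$, (c) shows that $\phi_{(k_1,k_2)}(s,x)$ lies within $\sqrt{2sk_2N(N-1)}$ of $\phi_{(k_1,0)}(s,x)=((2k_1s+x_i^2)^{1/2})_{i\le N}$. This gives the same extension of \cite[Theorem 3.7]{AV}, where $k_1\to\infty$ and $k_2$ is fixed.
\end{remark}

We close this section with two tail estimates for later use.

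\begin{lemma}\label{tails}
Let $t,u>0$.
\begin{enumerate}
\item[\rm(1)] For fixed $k\ge0$ and $x\in C_N$,
\[
P\Bigl(\sup_{s\le t}\|X_{s,k}(x)-\phi_k(s,x)\|\ge\sqrt t\,(\sqrt N+u)\Bigr)\le e^{-u^2/2}.
\]
\item[\rm(2)] Let $\Delta$ be the supremum of the Euclidean or the maximum norm of $X_{s,k}(x)-\phi_k(s,x)$ over $s\le t$ and over a given set of pairs $(k,x)$. If $P(\Delta\le\mu)\ge1/2$, then $P(\Delta>\mu+u\sqrt t)\le e^{-u^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By scaling and continuity let $t=1$ and $k>0$. For $\theta>0$ the function
\[
h(s,z):=(1+\theta s)^{-N/2}\exp\Bigl(\frac{\theta\|z\|^2}{2(1+\theta s)}\Bigr)
\]
solves the backward heat equation. It decreases in $s$ and increases in $\|z\|$. By It\^o's formula and \eqref{monotone}, $h(s,X_{s,k}(x)-\phi_k(s,x))$ is a positive supermartingale starting in $1$. With $r=\sqrt N+u$ and $1+\theta=r^2/N$, the maximal inequality bounds the probability by $(r^2/N)^{N/2}e^{-(r^2-N)/2}\le e^{-u^2/2}$.

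(2) By (a), $\Delta$ is a continuous function of $B$. By (b), it changes by at most $\sqrt t\,\|\dot h\|_{L^2}$ when a Cameron--Martin path $h$ is added to $B$. Borell's inequality \cite{Bo} states that a set of Wiener measure at least $1/2$, enlarged by the Cameron--Martin ball of radius $u$, has measure at least $1-e^{-u^2/2}$. This gives the claim.
\end{proof}

\section{The optimal order for the root systems $A_{N-1}$ and $B_N$}

In this section $R$ has type $A_{N-1}$ or $B_N$. The deviation from the deterministic path solves a linear equation, and we shall use only the following monotonicity of its coefficients.

\begin{lemma}\label{structure}
Let $w_0=0$ and let $(k,x+w)$ be regular. Then $D:=\Gamma_k(x+w)-\Gamma_k(x)$ satisfies $\dot D_s=\dot w_s-A_sD_s$, where each matrix $A=A_s$ has the form
\begin{equation}\label{form}
(Az)_i=\sum_{j\ne i}c_{ij}(z_i-z_j)+p_iz_i .
\end{equation}
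Here $c_{ij}=c_{ji}\ge0$; for $i<j$ the coefficient $c_{ij}$ is nondecreasing in $i$ and nonincreasing in $j$; and $0\le p_1\le\ldots\le p_N$.
\end{lemma}

\begin{proof}
Put $X=\Gamma_k(x+w)$ and $Y=\Gamma_k(x)$, and use \eqref{difference}. In type $A_{N-1}$ we obtain $c_{ij}=k/((X^i-X^j)(Y^i-Y^j))$ and $p_i=0$.

In type $B_N$ put $c_{ij}^\pm:=k_2/((X^i\pm X^j)(Y^i\pm Y^j))$. Then \eqref{form} holds with
\[
c_{ij}=c^-_{ij}-c^+_{ij},\qquad p_i=2\sum_{j\ne i}c_{ij}^++\frac{k_1}{X^iY^i}.
\]
We have $p_i\le p_{i+1}$, because $c^+_{ij}\le c^+_{i+1,j}$ for $j\ne i,i+1$. Furthermore
\[
c_{ij}=k_2\int_0^1g(Y^i+\theta D^i,\,Y^j+\theta D^j)\,d\theta,\qquad g(u,v):=\frac1{(u-v)^2}-\frac1{(u+v)^2}.
\]
For $u>v>0$ the function $g$ is positive, decreasing in $u$ and increasing in $v$.
\end{proof}

Such matrices obey a maximum principle for sums over intervals.

\begin{lemma}\label{maximum}
Let $A$ be as in Lemma \ref{structure}, $z\in\mathbb R^N$, and $S(m):=z_1+\ldots+z_m$ with $S(0)=0$. Let $0\le a<b\le N$. Assume that for some $\theta\ge0$ and $\theta'\in\mathbb R$,
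\begin{align}
S(m)&\le S(b)+\theta(m-b)&&(a\le m\le N),\label{line1}\\
S(m)&\ge S(a)+\theta'(m-a)&&(0\le m\le b).\label{line2}
\end{align}
Then $\sum_{a<i\le b}(Az)_i\ge0$.
\end{lemma}

\begin{proof}
Let $I:=\{a+1,\ldots,b\}$. As the $c_{ij}$ are symmetric, the sum equals
\[
\sum_{i\in I,\,j>b}c_{ij}(z_i-z_j)+\sum_{i\in I,\,j\le a}c_{ij}(z_i-z_j)+\sum_{i\in I}p_iz_i .
\]
By \eqref{line1}, $\sum_{m<i\le b}(z_i-\theta)\ge0$ for $a\le m<b$, and $\sum_{b<j\le m}(z_j-\theta)\le0$ for $m>b$. Summation by parts and the monotonicity of the coefficients give
\[
\sum_{i\in I}c_{ij}(z_i-\theta)\ge0\quad(j>b),\qquad \sum_{j>b}c_{ij}(z_j-\theta)\le0\quad(i\in I).
\]
So the first term is nonnegative. The second is treated in the same way with \eqref{line2} and $\theta'$. Finally, summation by parts gives $\sum_{i\in I}p_i(z_i-\theta)\ge0$, and $\theta\ge0$.
\end{proof}

Next we construct the barriers. We let $w$ have coordinates $w^i$ for all $-N<i\le2N$, with $w_0=0$. Only $w^1,\ldots,w^N$ drive the particles. For an interval $Q$ of these indices, a time $\sigma\ge0$ and a sign, define
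\[
Z^{\pm,Q,\sigma}_s:=\Gamma_0\bigl(\pm(w^i_{\sigma+\cdot}-w^i_\sigma)_{i\in Q}\bigr)_{s-\sigma}\qquad(s\ge\sigma).
\]
Here $\Gamma_0$ belongs to the root system of type $A$ in $\mathbb R^Q$, and it is the identity if $|Q|=1$. The path $Z=Z^{\pm,Q,\sigma}$ starts in $0$ and has the following properties.
\begin{enumerate}
\item[(Z1)] $Z^i_s$ is nonincreasing in $i$.
\item[(Z2)] For each $m$, the sum $\sum_{i\in Q,\,i\le m}\bigl(Z_s^i\mp(w^i_s-w^i_\sigma)\bigr)$ is nondecreasing in $s$. It vanishes for $m=\max Q$.
\end{enumerate}
Indeed, for regular data the derivative of the sum in (Z2) is $k\sum_{i\le m<j}(Z^i-Z^j)^{-1}$, and (Z2) passes to the limit.

Put $\Lambda:=\ln(2eN)$. We call $w$ \emph{good} if
\begin{equation}\label{good}
\sup_{\sigma\le s\le\sigma+h}\|Z_s^{\pm,Q,\sigma}\|<\sqrt h\,\bigl(\sqrt{|Q|}+3\sqrt\Lambda\bigr)
\end{equation}
for all $Q$, both signs, and all pairs $(\sigma,h)$ equal to $(0,1)$ or to $(j/\Lambda,2/\Lambda)$ with an integer $0\le j<\Lambda$. These are at most $12N^2(\Lambda+2)$ conditions. Lemma \ref{tails}(1), applied with $k=0$ and $x=0$, also holds with the same proof when $|Q|=1$. Hence a Brownian path fails to be good with probability at most
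\begin{equation}\label{bad}
12N^2(\Lambda+2)e^{-9\Lambda/2}<1/4 .
\end{equation}
The following statement is deterministic.

\begin{proposition}\label{barrier}
Let $K:=6000$. If $w$ is good, then for all $k\ge0$, $x\in C_N$ and $s\le1$,
\[
\|\Gamma_k(x+w)_s-\Gamma_k(x)_s\|_\infty\le3K\sqrt\Lambda .
\]
\end{proposition}

\begin{proof}
The good paths form an open set, so we may assume that the data are regular. Let $D$ be as in Lemma \ref{structure}. The equation there and condition \eqref{good} are invariant under $(D,w)\mapsto(-D,-w)$. It is therefore enough to bound the $D^i$ from above.

Put $S_s(m):=D_s^1+\ldots+D_s^m$ and
\[
f(\ell):=\sqrt{\Lambda\ell}+\frac{\ell}{\sqrt\Lambda}\ln\frac{2eN}\ell,\qquad
\Omega_s(a,b):=K\bigl(f(b-a)+s\sqrt\Lambda\,(b-a)\bigr).
\]
With $f(0)=0$, the function $f$ is increasing and concave on $[0,2N]$, and $f(1)=2\sqrt\Lambda$. So the proposition follows from the case $b=a+1$ of
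\begin{equation}\label{claim}
S_s(b)-S_s(a)<\Omega_s(a,b)\qquad(0\le a<b\le N,\ s\le1).
\end{equation}
Suppose that \eqref{claim} fails for the first time at $s_0>0$, at the pair $(a_0,b_0)$. Write $\Omega:=\Omega_{s_0}$. Then
\begin{equation}\label{before}
S_s(b)-S_s(a)\le\Omega_s(a,b)\le\Omega(a,b)\qquad(0\le a\le b\le N,\ s\le s_0),
\end{equation}
with equalities for $(s,a,b)=(s_0,a_0,b_0)$.

\emph{Step 1: choice of scales.} Put $\ell:=b_0-a_0$ and $r:=\lceil\ell/2\rceil$. Define $\delta$, $h$ and $\sigma$ by
\[
\begin{array}{llll}
\delta:=\sqrt{\Lambda\ell},& h:=1,&\sigma:=0&\text{if }\ell\le\Lambda,\\[2pt]
\delta:=\ell/\sqrt\Lambda,& h:=2/\Lambda,&\sigma:=\max(0,\lfloor\Lambda s_0\rfloor-1)/\Lambda\quad&\text{if }\ell>\Lambda.
\end{array}
\]
Then $\sigma<s_0\le\sigma+h$. If $\sigma>0$, then $\ell>\Lambda$ and $s_0-\sigma\ge1/\Lambda$. The function $f''(u)=-\frac14\sqrt\Lambda\,u^{-3/2}-(\sqrt\Lambda\,u)^{-1}$ is increasing, and in both cases
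\begin{equation}\label{f}
f(\ell/2)\ge\delta/2,\qquad f''(u)\le-\frac{\delta}{12\ell^2}\quad(0<u\le2\ell).
\end{equation}

We call $(a,b)\in\mathbb Z^2$ an \emph{inner} point if $|a-a_0|<r$ and $|b-b_0|<r$. We call it a \emph{side} point if one of these distances equals $r$ and the other is smaller. Inner points satisfy $1\le b-a\le2\ell-1$, and side points satisfy $0\le b-a\le2\ell$.

\emph{Step 2: the local barrier.} Let $Z:=Z^{+,Q,\sigma}$ for $Q=\{b_0-r<i\le b_0+r\}$, and let $\tilde Z:=Z^{-,\tilde Q,\sigma}$ for $\tilde Q=\{a_0-r<i\le a_0+r\}$. For inner and side points and $\sigma\le s\le s_0$ put
\[
\xi_s(a,b):=\sum_{b_0-r<i\le b}Z_s^i+\sum_{a_0-r<i\le a}\tilde Z_s^i+\sum_{a_0-r<i\le b_0-r}(w^i_s-w^i_\sigma).
\]
By (Z2), the last sum is the coordinate sum of a path $Z^{+,Q',\sigma}$ with $|Q'|=\ell$. All three intervals have at most $2\ell$ elements. By \eqref{good} and the Cauchy--Schwarz inequality, each of the three sums has modulus at most $\sqrt h\,(2\ell+3\sqrt{2\ell\Lambda})\le9\delta$. Hence $|\xi_s|\le27\delta$. Define
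\[
\Theta_s(a,b):=\Omega(a,b)+\frac{K\delta}{24\ell^2}\bigl((a-a_0)^2+(b-b_0)^2\bigr)+\xi_s(a,b)+\delta(s-\sigma)-30\delta .
\]
This function has five properties.
\begin{enumerate}
\item[(i)] At inner points the second differences of $\Theta_s$ in $a$ and in $b$ are nonpositive. This follows from \eqref{f} and (Z1).
\item[(ii)] $\Theta_s(a,b)-\sum_{a<i\le b}w^i_s-\delta s$ is nondecreasing in $s$, by (Z2).
\item[(iii)] At side points $\Theta_s-\Omega\ge(K/96-57)\delta>0$.
\item[(iv)] $\Theta_{s_0}(a_0,b_0)\le\Omega(a_0,b_0)-2\delta<S_{s_0}(b_0)-S_{s_0}(a_0)$.
\item[(v)] $S_\sigma(b)-S_\sigma(a)<\Theta_\sigma(a,b)$ at all inner points with $0\le a<b\le N$.
\end{enumerate}
To check (v), note that $\xi_\sigma=0$. If $b-a<\ell/2$, then $(a-a_0)^2+(b-b_0)^2\ge\ell^2/8$. The quadratic term is then at least $K\delta/192>30\delta$, and \eqref{before} applies. If $b-a\ge\ell/2$, then
\[
\Omega(a,b)-\bigl(S_\sigma(b)-S_\sigma(a)\bigr)\ge K\delta/2 .
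\]
For $\sigma=0$ this follows from $S_0=0$ and \eqref{f}. For $\sigma>0$ it follows from \eqref{before} and $\Omega(a,b)-\Omega_\sigma(a,b)\ge K\ell/(2\sqrt\Lambda)$.

\emph{Step 3: the contact point.} By (iv) and (v) there is a first time $s_1\in\,]\sigma,s_0[$ at which $S_{s_1}(b_1)-S_{s_1}(a_1)=\Theta_{s_1}(a_1,b_1)$ for some inner point with $0\le a_1<b_1\le N$. Write $S:=S_{s_1}$ and $\Theta:=\Theta_{s_1}$. By (iii) and \eqref{before}, we have $S(b)-S(a)\le\Theta(a,b)$ at all inner and side points with $0\le a\le b\le N$.

By (i) there is an affine function $T(m)=\Theta(a_1,b_1)+\theta(m-b_1)$ with $T(m)\ge\Theta(a_1,m)$ for $|m-b_0|\le r$. The function $T-\Omega(a_1,\cdot)$ is convex on $[a_1,a_1+2N]$. It is nonpositive at $b_1$ by \eqref{before}, and positive at $b_0\pm r$ by (iii). So it is positive for $|m-b_0|\ge r$. Using \eqref{before} for these $m$, we obtain
\[
S(m)-S(a_1)\le T(m)\qquad\text{for all }a_1\le m\le N .
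\]
Moreover $T(b_0+r)>\Omega(a_1,b_0+r)\ge\Omega(a_1,b_1)\ge T(b_1)$, so $\theta>0$. This is \eqref{line1} for $(a_1,b_1)$. The same argument for $m\mapsto\Theta(m,b_1)$ gives \eqref{line2}.

By Lemmas \ref{structure} and \ref{maximum}, the $C^1$-function
\[
s\mapsto S_s(b_1)-S_s(a_1)-\sum_{a_1<i\le b_1}w^i_s
\]
has a nonpositive derivative at $s_1$. Together with (ii) this yields, as $s\uparrow s_1$,
\[
S_s(b_1)-S_s(a_1)-\Theta_s(a_1,b_1)\ge(\delta-o(1))(s_1-s)>0 .
\]
This contradicts the minimality of $s_1$, and \eqref{claim} follows.
\end{proof}

\begin{theorem}\label{main-AB}
For the root systems $A_{N-1}$ and $B_N$, all $t,u>0$, and $c:=2\cdot10^4$,
\begin{equation}\label{main-tail}
P\Bigl(\Delta_t^\infty>\sqrt t\,\bigl(c\sqrt{\ln(2eN)}+u\bigr)\Bigr)\le e^{-u^2/2}.
\end{equation}
Moreover $\Delta^\infty_t\ge\|B_t\|_\infty$. In particular, \eqref{main-intro} holds.
\end{theorem}

\begin{proof}
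By Proposition \ref{map}(d), $\Delta_t^\infty$ has the same law as $\sqrt t\,\Delta_1^\infty$. Supplement $B$ by independent Brownian motions for the indices outside $\{1,\ldots,N\}$. Proposition \ref{barrier} and \eqref{bad} give $P(\Delta_1^\infty\le3K\sqrt\Lambda)\ge1/2$, and Lemma \ref{tails}(2) gives \eqref{main-tail}. The lower bound is obtained as in \eqref{lower}. Finally, $E\|B_t\|_\infty$ has order $\sqrt{t\ln N}$.
\end{proof}

\section{The optimal order for the root system $D_N$}

Lemma \ref{structure} can fail in type $D_N$, because the last coordinate may be negative. We therefore compare this case with type $B_N$ path by path. Superscripts on $\Gamma$ indicate the type.

\begin{lemma}\label{comparison}
Let $k\ge0$, $x\in C_N^B$, $w_0=0$, and $m:=\sup_{s\le1}|w^N_s|$. Then
\[
\|\Gamma^D_k(x+w)_s-\Gamma^B_{(0,k)}(x+w)_s\|_\infty\le2m\qquad(s\le1).
\]
\end{lemma}

\begin{proof}
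By continuity let $k>0$, let $w$ be of class $C^1$, and let $x$ be in the interior of $C_N^B$. The drift of type $D_N$ is $H^i(z)=2k\sum_{j\ne i}z_i/(z_i^2-z_j^2)$. For interior points $v,z$ of $C_N^D$ it satisfies
\begin{align}
H^i(v)&\le H^i(z)&&\text{if $|v_j|\le z_j$ for all $j$ and $v_i=z_i>0$},\label{D1}\\
H^i(z+\lambda\mathbf 1)&\le H^i(z)&&\text{if $\lambda\ge0$},\label{D2}
\end{align}
where $\mathbf 1=(1,\ldots,1)$. Both inequalities hold term by term.

Put $X:=\Gamma_k^D(x+w)$ and $Y:=\Gamma^B_{(\epsilon,k)}(x+w)$ with $\epsilon>0$, and fix $\delta>2m$. As $H^N(X)>0$ whenever $X^N<0$, we have $X^N\ge-2m$ on $[0,1]$.

Suppose that $X^i=Y^i+\delta$ for some $i$ at a first time in $]0,1]$. Then \eqref{D1} with $v=X$ and $z=Y+\delta\mathbf 1$, followed by \eqref{D2}, gives $H^i(X)\le H^i(Y)$. So $\dot X^i-\dot Y^i\le-\epsilon/Y^i<0$, which is impossible at such a time.

Now put $\epsilon':=2\epsilon/(\delta-2m)$. Suppose that $Y^i_s=X_s^i+\delta+\epsilon's$ for some $i$ at a first time $s\in\,]0,1]$. Then $Y^i\ge\delta-2m$. Using \eqref{D1} with $v=Y$ and $z=X+(\delta+\epsilon's)\mathbf 1$, and then \eqref{D2}, we get $\dot Y^i-\dot X^i\le\epsilon/Y^i<\epsilon'$. This is again impossible.

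Hence $\|X-Y\|_\infty\le\delta+\epsilon'$ on $[0,1]$. Let $\epsilon\to0$ and then $\delta\to2m$.
\end{proof}

\begin{theorem}\label{main-D}
Theorem \ref{main-AB} also holds for the root system $D_N$.
\end{theorem}

\begin{proof}
Let $\bar B$ be $B$ with the sign of the $N$-th coordinate changed, and supplement both as before. By \eqref{bad}, both paths are good with probability at least $1/2$. On this event $\sup_{s\le1}|B_s^N|\le4\sqrt\Lambda$, by \eqref{good} with $Q=\{N\}$.

For $x_N\ge0$ apply Lemma \ref{comparison} with $w=B$ and with $w=0$, and then Proposition \ref{barrier}. This gives
\[
\sup_{s\le1}\|X_{s,k}(x)-\phi_k(s,x)\|_\infty\le(3K+8)\sqrt\Lambda\qquad\text{for all }k\ge0 .
\]
The sign change of the last coordinate commutes with $\Gamma_k^D$. So for $x_N<0$ the same bound follows with $\bar B$ in place of $B$. We conclude as for Theorem \ref{main-AB}.
\end{proof}

\section{A central limit theorem and the optimal Euclidean bound}

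In this section $R$ is again arbitrary and $k>0$ is fixed. For $x\in C_N$ and $\kappa>0$ put
\[
D_{s,\kappa}(x):=X_{s,\kappa^2k}(\kappa x)-\kappa\,\phi_k(s,x),\qquad
A_s(x):=\sum_{\alpha\in R_+}\frac{k_\alpha\,\alpha\alpha^T}{(\phi_k(s,x)^\alpha)^2}\quad(s>0).
\]
For a fixed interior point and the classical root systems, the following CLT is due to Voit and Woerner \cite{VW1}. We show that their rate holds uniformly on the closed chamber.

\begin{theorem}\label{CLT}
For each $x\in C_N$ there is a unique continuous process $W(x)$ with $W_0(x)=0$ which satisfies $dW_s=dB_s-A_s(x)W_s\,ds$ on $]0,\infty[$. It is Gaussian. With the a.s.\ finite random variable $m:=\sup_{0<s\le t}\|B_s\|/s^{1/3}$ we have, for all $\kappa>0$,
\begin{equation}\label{rate}
\sup_{x\in C_N}\ \sup_{s\le t}\|D_{s,\kappa}(x)-W_s(x)\|\le\frac{L^2m^2t^{1/6}}\kappa\Bigl(\frac4{a_k}+\frac{12\gamma}{a_k^3}\Bigr).
\end{equation}
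\end{theorem}

\begin{proof}
First let $x$ be an interior point, and replace $B$ by a $C^1$-path $w$ with $\|w_s\|\le ms^{1/3}$ on $[0,t]$. Then $W$ solves an ordinary linear equation. By Lemma \ref{linear} and Proposition \ref{map}(a), both $\|W_s\|$ and $\|D_{s,\kappa}\|$ are at most $Lms^{1/3}$. Put $s_1:=\min\{t,(2Lm/(\kappa a_k))^6\}$. For $s\le s_1$,
\[
\|D_{s,\kappa}-W_s\|\le2Lm\,s_1^{1/3}\le\frac{4L^2m^2t^{1/6}}{\kappa a_k}.
\]

Let $Y:=\kappa\phi_k(\cdot,x)$ and $H:=H_{\kappa^2k}$. For $s_1<s\le t$, Lemma \ref{ODE} gives $|W_s^\alpha|\le Y_s^\alpha/2$. So $Y+W$ lies in the interior, and its derivative is $\dot w+H(Y+W)-E$ with
\[
E_s:=\sum_{\alpha\in R_+}\frac{\kappa^2k_\alpha(W_s^\alpha)^2}{(Y_s^\alpha)^2(Y_s^\alpha+W_s^\alpha)}\,\alpha,\qquad \|E_s\|\le\frac{2\gamma L^2m^2}{\kappa a_k^3}\,s^{-5/6}.
\]
By \eqref{monotone}, $\|D_{s,\kappa}-W_s\|$ grows at most at rate $\|E_s\|$. Integration gives \eqref{rate}.

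In general we approximate $x$ by $x+\epsilon\rho$, and $B$ by $w_s:=\epsilon^{-1}\int_{(s-\epsilon)_+}^sB_u\,du$. These paths satisfy $\|w_s\|\le ms^{1/3}$. For each $\kappa$ the paths $D_{\cdot,\kappa}$ converge uniformly as $\epsilon\to0$. Since $\kappa$ is arbitrary, \eqref{rate} shows that the corresponding Gaussian processes $W$ converge uniformly as well. The limit satisfies \eqref{rate}, and by Lemma \ref{ODE} it satisfies the linear equation on $]0,t]$. As $A_s(x)$ is positive semidefinite, the distance between two solutions is nonincreasing. This gives uniqueness.
\end{proof}

We now return to the quantity in \eqref{AV}. By Theorem \ref{SLLN}'s proof, more precisely by Proposition \ref{map}(b), the shift $y$ changes it by at most $\|y\|$. So we take $y=0$.

\begin{theorem}\label{Euclid}
Let $q:=N+|R_+|+\|\rho\|+\max_\alpha k_\alpha/\min_\alpha k_\alpha$. There is a universal constant $c$ such that for all $x\in C_N$ and $t,u>0$,
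\[
P\Bigl(\sup_{\kappa>0}\ \sup_{s\le t}\|D_{s,\kappa}(x)\|>\sqrt t\,\bigl(\sqrt N+c\sqrt{\ln q}+u\bigr)\Bigr)\le e^{-u^2/2}.
\]
\end{theorem}

\begin{proof}
By scaling let $t=1$ and $\max_\alpha k_\alpha=1$. Then $L,\gamma\le q$ and $1/a_k\le q^3$. Below, $c$ denotes varying universal constants, $|\cdot|$ is the supremum over $[0,1]$ of the Euclidean norm, and $D_\kappa:=D_{\cdot,\kappa}(x)$. The variable $m$ of Theorem \ref{CLT} satisfies $E(m^2)\le cN$. So there is $m_0\in[1,c\sqrt N]$ with $P(m\le m_0)\ge3/4$.

We construct a deterministic set $\mathcal K$ of at most $q^c$ positive numbers such that, on $\{m\le m_0\}$, each $\kappa>0$ admits $\kappa'\in\mathcal K$ with $|D_\kappa-D_{\kappa'}|\le1$. Put $\kappa_0:=1/(8\sqrt{2\gamma})$.

\emph{Large $\kappa$.} By \eqref{rate} there is $\kappa_1\in[1,q^c]$ with $|D_\kappa-D_{\kappa_1}|\le1$ for $\kappa\ge\kappa_1$.

\emph{Intermediate $\kappa$.} We have $D_\kappa=\kappa(\Gamma_k(x+B/\kappa)-\Gamma_k(x))$. Proposition \ref{map}(a) thus gives $|D_{\kappa'}-D_\kappa|\le2Lm_0(\kappa'/\kappa-1)$ for $\kappa'\ge\kappa$. A geometric grid with at most $q^c$ points therefore serves the interval $[\kappa_0,\kappa_1]$.

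\emph{Small $\kappa$.} Put $U(z):=\Gamma_0(z+B)-z$ for $z\in C_N$. By Proposition \ref{map}(b), (c) and (e),
\[
|U(z)-U(z')|\le2\|z-z'\|,\qquad |D_\kappa-U(\kappa x)|\le2\kappa\sqrt{2\gamma}\le1/4\quad(\kappa\le\kappa_0).
\]
Let $M:=Lm_0+2$ and $\bar z:=\sum_l\min(z^{\alpha_l},M)\,\omega_l$. We claim that $U(z)=U(\bar z)$ on $[0,1]$.

To see this, we may take $z$ in the interior and replace $B$ by a $C^1$-path $w$ with $w_0=0$ and $|w|\le m_0$. Put $X:=\Gamma_{\epsilon k}(z+w)$ and $\bar X:=\Gamma_{\epsilon k}(\bar z+w)$. For small $\epsilon$, both $|X-z|$ and $|\bar X-\bar z|$ are at most $Lm_0+1$. Hence $X^{\alpha_l},\bar X^{\alpha_l}\ge1$ whenever $z^{\alpha_l}>M$. The positive roots whose expansion involves such an $\alpha_l$ contribute $O(\epsilon)$ to both drifts.

For all other positive roots we have $z^\alpha=\bar z^\alpha$, so $V:=(X-z)-(\bar X-\bar z)$ satisfies $V^\alpha=(X-\bar X)^\alpha$. By \eqref{difference}, these roots contribute nonpositive terms to $\langle V,\dot V\rangle$. Thus $|V|=O(\epsilon)$, and the claim follows as $\epsilon\to0$.

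The $\omega_l$ have nonnegative scalar products, so $\|\omega_l\|\le\|\rho\|$. The curve $\kappa\mapsto\overline{\kappa x}$ therefore has length at most $NM\|\rho\|$. We can choose at most $q^c$ values in $]0,\kappa_0]$ whose images are $1/4$-dense in the image of $]0,\kappa_0]$. They serve all $\kappa\le\kappa_0$, which completes the construction of $\mathcal K$.

Lemma \ref{tails}(1) and a union bound over $\mathcal K$ now show that, with probability at least $1/2$,
\[
\sup_{\kappa>0}|D_\kappa|\le\sqrt N+1+\sqrt{2\ln(4|\mathcal K|)} .
\]
Lemma \ref{tails}(2) completes the proof.
\end{proof}

\begin{remark}
We have $\ln q=O(\ln N)$ for $A_{N-1}$ and $D_N$, and also for $B_N$ with a fixed ratio $k_1/k_2$. The leading term $\sqrt{Nt}$ is optimal, even for a single $\kappa$. Indeed, Proposition \ref{map}(e) shows that $D_{t,\kappa}(\lambda\rho)\to B_t$ as $\lambda\to\infty$, and $\|B_t\|/\sqrt{Nt}\to1$ in probability as $N\to\infty$.
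\end{remark}

\begin{remark}\label{open}
For the classical root systems, \eqref{lower} and Theorems \ref{main-AB} and \ref{main-D} place $E(\Delta_t)$ between constant multiples of $\sqrt{Nt}$ and $\sqrt{Nt\ln N}$. We have not been able to remove this logarithm when the Euclidean norm is maximized over all $x$. We also do not know the best constant in \eqref{main-tail}, and we have not tried to optimize it.
\end{remark}

\begin{thebibliography}{AKM2}

\bibitem[AKM1]{AKM1} S. Andraus, M. Katori, S. Miyashita, Interacting particles on the line and Dunkl intertwining operator of type $A$: application to the freezing regime. J. Phys. A 45 (2012), 395201.

\bibitem[AKM2]{AKM2} S. Andraus, M. Katori, S. Miyashita, Two limiting regimes of interacting Bessel processes. J. Phys. A 47 (2014), 235201.

\bibitem[AV]{AV} S. Andraus, M. Voit, Limit theorems for multivariate Bessel processes in the freezing regime. Stochastic Process. Appl. 129 (2019), 4771--4790; arXiv:1804.03856.

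\bibitem[Bo]{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space. Invent. Math. 30 (1975), 207--216.

\bibitem[BEYY]{BEYY} P. Bourgade, L. Erd\H os, H.-T. Yau, J. Yin, Fixed energy universality for generalized Wigner matrices. Comm. Pure Appl. Math. 69 (2016), 1815--1881.

\bibitem[C]{C} E. C\'epa, Probl\`eme de Skorohod multivoque. Ann. Probab. 26 (1998), 500--532.

\bibitem[CL]{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic repulsion. Probab. Theory Related Fields 107 (1997), 429--449.

\bibitem[CGY]{CGY} O. Chybiryakov, L. Gallardo, M. Yor, Dunkl processes and their radial parts relative to a root system. In: Harmonic and Stochastic Analysis of Dunkl Processes, Hermann, Paris, 2008.

\bibitem[De]{De} N. Demni, Radial Dunkl processes: existence and uniqueness, hitting time, beta processes and random matrices. arXiv:0707.0367.

\bibitem[DI]{DI} P. Dupuis, H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. Stochastics Stochastics Rep. 35 (1991), 31--62.

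\bibitem[GK]{GK} V. Gorin, V. Kleptsyn, Universal objects of the infinite beta random matrix theory. arXiv:2009.02006.

\bibitem[HL]{HL} J. Huang, B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential. arXiv:1612.06306.

\bibitem[IL]{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J. Differential Equations 83 (1990), 26--78.

\bibitem[NTW]{NTW} F. Nakano, K.D. Trinh, Z. Wang, Beta ensembles in the freezing regime and finite free convolutions. arXiv:2603.01356.

\bibitem[St]{St} V. Strassen, An invariance principle for the law of the iterated logarithm. Z. Wahrsch. Verw. Gebiete 3 (1964), 211--226.

\bibitem[V]{V} M. Voit, Central limit theorems for multivariate Bessel processes in the freezing regime. arXiv:1805.08585.

\bibitem[VW1]{VW1} M. Voit, J.H.C. Woerner, Functional central limit theorems for multivariate Bessel processes in the freezing regime. arXiv:1901.08390.

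\bibitem[VW2]{VW2} M. Voit, J.H.C. Woerner, The differential equations associated with Calogero-Moser-Sutherland particle models in the freezing regime. arXiv:1910.07888.

\end{thebibliography}

\end{document}
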